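\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\def \Z {\mathbb{Z}}
\def \Q {\mathbb{Q}}
\def \C {\mathbb{C}}
\def \F {\mathbb{F}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\fl}[1]{\lfloor #1 \rfloor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Schur multipliers of finite groups with given abelianization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We determine which pairs of finite abelian groups occur as the abelianization
and the Schur multiplier of a finite group, up to a bounded factor in the
numbering of the invariant factors of the abelianization. The sufficient
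condition is realized by solvable groups. The necessary condition comes from a
refinement of the Golod--Shafarevich inequality that involves the orders of
the cyclic factors of the multiplier as well as their number. It implies that
the abelianization of any finite group has a $3$-generator subgroup whose
index divides a fixed power of the order of the multiplier.
\end{abstract}

\section{Introduction}\label{sec:intro}
We write $G_\ab$ for the abelianization of a group $G$ and $M(G)$ for its Schur
multiplier. Let $A$ and $B$ be finite abelian groups with invariant factors
$a_1,a_2,\ldots$ and $b_1,b_2,\ldots$\,. These are numbered so that each
divides its predecessor, and both sequences are continued by $1$s. For a real
number $x>1$, put
\[ \pi_A(x) = a_{\fl{x^2}}\,a_{\fl{x^3}}\,a_{\fl{x^4}} \cdots . \]
Our main result is as follows.

\begin{theorem}\label{thm:main}
Let $A$ and $B$ be finite abelian groups with $B \ne 1$.
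\begin{enumerate}
\item[(i)] If there is a finite group $G$ with $G_\ab \cong B$ and
$M(G) \cong A$, then $b_d$ divides $\pi_A(3d/11)$ for all $d \ge 4$.
\item[(ii)] If $b_d$ divides $\pi_A(3d/2)$ for all $d \ge 4$, then there is a
finite solvable group $G$ with $G_\ab \cong B$ and $M(G) \cong A$.
\end{enumerate}
\end{theorem}

For example, let $B = (\Z/p^k)^d$ and $A = (\Z/p^h)^r$, with $p$ prime and
$d \ge 4$, and put $n = \lceil k/h \rceil + 1$. Then the pair occurs if
$r \ge (3d/2)^n$, and does not occur if $r < \fl{(3d/11)^n}$.

Holt~\cite{Holt26} showed that every $A$ is the multiplier of a finite solvable
group. His groups have cyclic abelianization, of an order depending on $A$.
By part (ii), the abelianization can be any non-trivial group with at most
three generators. Results on the realization of multipliers by $p$-groups can
be found in~\cite{Rai23,HMS26}.

Holt's interest was in the \emph{knot group} of an extension of number fields,
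which measures the failure of the Hasse norm principle. For a Galois extension
with group $G$ in which all decomposition groups are cyclic, the knot group is
isomorphic to $M(G)$ \cite[\S 11.4]{Tate67}. By a theorem of Shafarevich (see
\cite[Proposition 5.5]{FLN18}), there are such extensions for all finite
solvable $G$. So, for extensions of this kind, Theorem~\ref{thm:main} describes
the knot groups that are compatible with a given Galois group of the maximal
abelian subextension.

The classical restriction on the pair $(B,A)$ is the Golod--Shafarevich
inequality~\cite{GS64,Vinberg65}, which says that $A$ needs more than $d^2/4-d$
generators when $b_d>1$. This takes no account of the size of $b_d$. We shall
derive (i) from the following refinement and its proof. Informally, a cyclic
factor of $M(G)$ whose order is small compared with $b_d$ is worth no more than
a relator of large depth.

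\begin{theorem}\label{thm:gs}
Let $G$ be a finite group that maps onto $(\Z/p^k)^d$, where $p$ is prime and
$k,d \ge 1$. Let the $p$-part of $M(G)$ be the direct product of cyclic groups
of orders $p^{\lambda_1} \ge \cdots \ge p^{\lambda_r} > 1$. Let
$s_2,s_3,\ldots$ be non-negative integers with sum less than $k$, and let $n_j$
be the least $n \ge 2$ with $s_n < \lambda_j$. Then
\[ 1 - dt + dt^2 + \sum_{j=1}^r t^{n_j} > 0 \qquad \text{for } 0<t<1. \]
\end{theorem}

The classical inequality is the case in which all $s_n$ are zero. We record two
consequences.

\begin{corollary}\label{cor:order}
Let $G$ be a finite group.
\begin{enumerate}
\item[(i)] $G_\ab$ has a $3$-generator subgroup whose index divides
$|M(G)|^C$, where $C$ is an absolute constant.
\item[(ii)] If $G$ maps onto $(\Z/q)^d$, where $q>1$ and $d \ge 8$, then
$|M(G)/M(G)^q| > q^{d^2/4-d}$, and hence $|H^2(G,\Z/q)| > q^{d^2/4}$.
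\end{enumerate}
\end{corollary}

The number $3$ in (i) cannot be lowered, by Theorem~\ref{thm:main}\,(ii). The
constant $1/4$ in (ii) cannot be raised, even for prime $q$, by the examples of
Wisliceny~\cite{Wisliceny81}. The constants $3/11$ and $3/2$ are not optimal,
and we do not obtain an exact criterion. Such a criterion would in particular
determine the least rank of the multiplier of a $d$-generator finite $p$-group
for all $p$ and $d$.

We now list the known results that will be used. We take $M(G)$ to be
$H_2(G,\Z)$, so $M(F/R) \cong (R \cap [F,F])/[R,F]$ when $F$ is free. A
\emph{Schur cover} of a finite group $G$ is a group $\widehat G$ with a central
subgroup $Z \le [\widehat G,\widehat G]$ such that $\widehat G/Z \cong G$ and
$Z \cong M(G)$. For the next proposition see~\cite{BT82,Brown82}. Part (ii) is
due to Ganea.

\begin{proposition}\label{prop:std}
\begin{enumerate}
\item[(i)] For $N \unlhd G$ there is a natural exact sequence
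\[ M(G) \to M(G/N) \to N/[N,G] \to G_\ab . \]
\item[(ii)] If $N$ is central, then this extends on the left to a natural exact
sequence $N \otimes G_\ab \to M(G) \to M(G/N)$.
\item[(iii)] $M(G*H) \cong M(G) \times M(H)$. If $G$ and $H$ are finite of
coprime orders, then also $M(G \times H) \cong M(G) \times M(H)$.
\item[(iv)] If $N$ is finite abelian and $T$ is cyclic of order coprime to
$|N|$, then $M(N \rtimes T)$ is naturally isomorphic to
$(N \wedge N)/[N \wedge N,T]$, and hence to $C_{N \wedge N}(T)$.
\end{enumerate}
\end{proposition}

If $\Omega$ is an algebra of formal power series in finitely many non-commuting
variables over a field, then $\Omega_n$ denotes the ideal of series with no
monomials of length less than $n$. We call a subset of $\Omega$
\emph{cofinite} if the ideal $U$ that it generates has the property that
$\dim \Omega/(U+\Omega_n)$ is bounded independently of $n$. We need the
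Golod--Shafarevich theorem for algebras in the following weighted form; see
\cite[\S\S 2, 4]{Ershov12}.

\begin{proposition}\label{prop:gs}
Give the variables of $\Omega$ positive integer degrees
$\delta_1,\ldots,\delta_d$. Let $\{f_1,\ldots,f_s\}$ be cofinite, and suppose
that all monomials of $f_j$ have degree at least $m_j \ge 1$. Then
$1 - \sum_i t^{\delta_i} + \sum_j t^{m_j} > 0$ for $0<t<1$.
\end{proposition}

Finally, we use the groups introduced by Mennicke~\cite{Mennicke59}; see also
\cite{JR79,Allcock12}. Their multipliers are trivial because they are finite
and have equally many generators and relations.

\begin{proposition}\label{prop:men}
For all integers $\alpha,\beta,\gamma \ge 2$, the group
$\langle x,y,z \mid x^y=x^\alpha,\ y^z=y^\beta,\ z^x=z^\gamma \rangle$
is finite and has trivial Schur multiplier.
\end{proposition}

Theorem~\ref{thm:gs} is proved in Section~\ref{sec:gs}, and
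Theorem~\ref{thm:main}\,(i) and the corollary in Section~\ref{sec:nec}.
The proof of Theorem~\ref{thm:main}\,(ii) has two steps. In
Section~\ref{sec:pgrp} we construct $p$-groups with the required abelianization
whose multipliers are quotients of $A$. In Section~\ref{sec:general} we enlarge
the multiplier to $A$ itself.

\section{The refined inequality}\label{sec:gs}
We adopt the hypotheses and notation of Theorem~\ref{thm:gs}, and put
$\Omega = \Q\langle\langle X_1,\ldots,X_d\rangle\rangle$. The theorem follows
from the next lemma and Proposition~\ref{prop:gs}, with all $\delta_i=1$. The
last assertion of the lemma is needed only for the case $d=4$ of
Theorem~\ref{thm:main}\,(i).

\begin{lemma}\label{lem:key}
There is a cofinite subset $\{f_1,\ldots,f_d,h_1,\ldots,h_r\}$ of $\Omega$ with
$f_i \in \Omega_2$ and $h_j \in \Omega_{n_j}$. If $G$ maps onto
$(\Z/p^{k+1})^d$, then it can be chosen so that the quadratic part of each
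$f_i$ is a linear combination of the elements $X_aX_b-X_bX_a$.
\end{lemma}

The proof is an induction along the powers of the augmentation ideal, in the
spirit of Stallings~\cite{Stallings65}. We begin by working modulo $p^k$. At
the $n$th step we divide the modulus by $p^{s_n}$, and in return the relators
of order at most $p^{s_n}$ in $M(G)$ move one step deeper.

Write $G=F/R$, with $F$ free of finite rank $m$, and let $b_1,b_2,\ldots$ be
the invariant factors of $G_\ab$. So $p^k$ divides $b_i$ for $i \le d$. Since
$\Aut(F)$ maps onto $\GL(m,\Z)$, we can choose a basis $x_1,\ldots,x_m$ of $F$
such that the $x_i^{b_i}$ generate the image of $R$ in $F_\ab$. Choose
$u_i = x_i^{b_i}c_i \in R$ with $c_i \in [F,F]$. Choose also
$w_1,\ldots,w_r \in R \cap [F,F]$ whose images generate the given cyclic
factors of $M(G)$. Then the $u_i$, the $w_j$ and $[R,F]$ generate a subgroup of
$R$ of finite index prime to $p$.

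Let $\Lambda$ be the group ring of $F$ over the localization $\Z_{(p)}$, let
$I$ be its augmentation ideal, and let $J$ be the kernel of
$\Lambda \to \Z_{(p)}G$. Put $J^* = IJ+JI$ and $X_i = x_i-1$. The map
$y \mapsto y-1$ induces a homomorphism $R/[R,F] \to J/J^*$ whose image spans
$J/J^*$ over $\Z_{(p)}$. Therefore
\begin{equation}\label{eq:span}
J = J^* + \sum_{i=1}^m \Z_{(p)}(u_i-1) + \sum_{j=1}^r \Z_{(p)}(w_j-1),
\qquad p^{\lambda_j}(w_j-1) \in J^*.
\end{equation}

For a two-sided ideal $U$ of $\Lambda$, define the ideal
\[ U[n] = \{ f \in \Lambda : p^h f \in U+I^n \text{ for some } h \ge 0 \}. \]
Then $\Lambda/U[n]$ is a free $\Z_{(p)}$-module of finite rank, and
$I\,U[n] + U[n]\,I \subseteq U[n+1]$.

Put $k_2=k$ and $k_{n+1} = k_n - s_n$, so that $k_n \ge 1$ for all $n$. We
construct ideals $U_2 \subseteq U_3 \subseteq \cdots$ of $\Lambda$ with the
following properties.
\begin{enumerate}
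\item[(a)] $U_n + p^{k_n}\Lambda$ contains all $u_i-1$, and all $w_j-1$ with
$n_j<n$.
\item[(b)] $J \subseteq U_n[n] + p^{k_n}\Lambda$.
\end{enumerate}

Let $U_2$ be generated by $f_1,\ldots,f_m$, where
\[ f_i = u_i-1-b_iX_i \quad (i \le d), \qquad f_i = u_i-1 \quad (i>d). \]
If $G$ maps onto $(\Z/p^{k+1})^d$, then $p^k$ divides $\binom{b_i}{2}$ for
$i \le d$, and in that case we also subtract $\binom{b_i}{2}X_i^2$ from $f_i$
for these $i$. This makes $f_i$ congruent modulo $I^3$ to $c_i-1$, and hence to
a linear combination of the $X_aX_b-X_bX_a$. In either case $f_i \in I^2$ for
$i \le d$, and (a) holds for $n=2$. So does (b), by \eqref{eq:span}, since
$I^2$ contains $J^*$ and all $w_j-1$.

Suppose that $U_n$ has been constructed. For each $j$ with $n_j=n$, use (b) to
choose $g_j \in U_n[n]$ with $g_j \equiv w_j-1 \pmod{p^{k_n}\Lambda}$. Let
$U_{n+1}$ be generated by $U_n$ and these $g_j$. Then (a) holds for $n+1$.
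Multiplying (b) by $I$ on either side gives
\[ J^* \subseteq U_{n+1}[n+1] + p^{k_n}\Lambda. \]
If $n_j>n$, then $\lambda_j \le s_n$, and so $p^{s_n}(w_j-1) \in J^*$. The
image of $p^{s_n}(w_j-1)$ in $\Lambda/U_{n+1}[n+1]$ is therefore divisible by
$p^{k_n}$. As this module is torsion-free, the image of $w_j-1$ is divisible by
$p^{k_{n+1}}$. We have now shown that all of the summands in \eqref{eq:span}
lie in $U_{n+1}[n+1] + p^{k_{n+1}}\Lambda$, which proves (b) for $n+1$.

Let $U$ be the union of the $U_n$. By (b), $\Lambda/(U[n]+p\Lambda)$ is a
quotient of $\F_pG$, so the rank of $\Lambda/U[n]$ is at most $|G|$ for all
$n \ge 2$. Each $g_j$ has a multiple by a power of $p$ that is congruent modulo
$U_{n_j}$ to an element $h_j \in I^{n_j}$. It follows by induction on $n_j$
that the ideal $\Q U$ of $\Q F$ is generated by
$f_1,\ldots,f_m,h_1,\ldots,h_r$.

The Magnus embedding of $\Q F$ in
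$\Omega' = \Q\langle\langle X_1,\ldots,X_m\rangle\rangle$ identifies
$\Q F/\Q I^n$ with $\Omega'/\Omega'_n$, so these $m+r$ elements form a cofinite
subset of $\Omega'$. For $i>d$, the linear part of $f_i$ is $b_iX_i$, with
$b_i \ne 0$. Hence $X_1,\ldots,X_d,f_{d+1},\ldots,f_m$ can be taken as the
variables of $\Omega'$, and there is a continuous epimorphism
$\Omega' \to \Omega$ that fixes $X_1,\ldots,X_d$ and sends
$f_{d+1},\ldots,f_m$ to $0$. It maps $\Omega'_n$ onto $\Omega_n$, and maps
$X_i$ into $\Omega_2$ for $i>d$. The images of
$f_1,\ldots,f_d,h_1,\ldots,h_r$ have the properties stated in
Lemma~\ref{lem:key}.

\section{The necessary condition}\label{sec:nec}
We first prove Theorem~\ref{thm:main}\,(i). Fix $d \ge 4$ and a prime $p$, and
put $x=3d/11$. Let $p^k$ and $p^{\lambda_j}$ be the $p$-parts of $b_d$ and
$a_j$, and suppose for a contradiction that
\[ \sum_{n \ge 2} \lambda_{\fl{x^n}} < k. \]
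For a non-increasing sequence $(s_n)$ as in Theorem~\ref{thm:gs}, let $N_n$ be
the number of $j$ with $\lambda_j>s_n$. This is also the number of $j$ with
$n_j \le n$, so
\[ \sum_j t^{n_j} = (1-t)\sum_{n \ge 2} N_nt^n. \]

Assume first that $d \ge 5$. We take $s_n = \lambda_{\fl{x^n}}$, which gives
$N_n \le x^n-1$, and we take $t = 1/(2x) = 11/(6d)$. Then
\[ 1-dt+dt^2+\sum_j t^{n_j} \le -\frac56 + \frac{11t}{6} + \frac{1-t}{2} - t^2
 = (1-t)\Bigl(t-\frac13\Bigr). \]
This is negative for $d \ge 6$. For $d=5$ we have $x^2<2$, so $N_2=0$, and we
may subtract $(1-t)(x^2-1)t^2$ from the right hand side. The result is
$(1-t)(t^2+t-7/12)$, which is negative at $t=11/30$. In both cases we have
contradicted Theorem~\ref{thm:gs}.

Now let $d=4$. Here $1-4t+4t^2$ is never negative, and we need a further
argument. Theorem~\ref{thm:gs} with $t=1/2$ shows that $\lambda_1 \ge 1$. Since
$\fl{x^2}=1$, the numbers $s_n = \lambda_{\fl{x^{n+1}}}$ have sum less than
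$k-1$. So we can apply Lemma~\ref{lem:key}, including its last assertion, with
$k-1$ in place of $k$.

Extend scalars to $\C$, and let $V$ be the span of $X_1,\ldots,X_4$. The
quadratic parts of $f_1,\ldots,f_4$ lie in the $6$-dimensional space
$V \wedge V$, so their annihilator in $V^* \wedge V^*$ has dimension at least
$2$. It therefore contains a non-zero solution of the homogeneous quadratic
equation $\omega \wedge \omega = 0$. Such a solution has the form
$\xi_1 \wedge \xi_2$ for some basis $\xi_1,\ldots,\xi_4$ of $V^*$. Use the dual
basis $Y_1,\ldots,Y_4$ as variables. Then every quadratic monomial of each
$f_i$ involves $Y_3$ or $Y_4$. So, if we give the variables the degrees
$1,1,2,2$, then all monomials of the $f_i$ have degree at least $3$, and
Proposition~\ref{prop:gs} gives
\[ 1-2t-2t^2+4t^3 + \sum_j t^{n_j} > 0. \]
At $t=3/5$ the first four terms have sum $-0.056$. We have
$N_n \le x^{n+1}-1$, and $N_n=0$ for $n \le 6$ because $x^7<2$. As $xt<2/3$,
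\[ \sum_j t^{n_j} \le \frac{1-t}{t}\sum_{n \ge 8}\bigl((xt)^n-t^n\bigr)
 < 2\Bigl(\frac23\Bigr)^8 - \Bigl(\frac35\Bigr)^7 < 0.051. \]
This contradiction finishes the proof of Theorem~\ref{thm:main}\,(i).

For Corollary~\ref{cor:order}\,(i), note that the number of pairs $(d,n)$ with
$d \ge 4$, $n \ge 2$ and $\fl{(3d/11)^n} \le j$ is $O(\sqrt{j}\log(j+1))$. So
there is an integer $C$ such that it is at most $Cj$ for all $j \ge 1$. If we
list all factors of $\prod_{d \ge 4}\pi_A(3d/11)$ in order of their subscripts,
then the $i$th of them divides $a_{\lceil i/C \rceil}$. Hence $b_4b_5\cdots$
divides $|A|^C$, as required.

For Corollary~\ref{cor:order}\,(ii), we may assume that $q=p^k$. In the
notation of Theorem~\ref{thm:gs}, put $\alpha_j = \min(\lambda_j/k,1)$. We must
show that $\sum_j \alpha_j > d^2/4-d$. Let $t=2/d \le 1/4$, choose $v$
uniformly at random in $(0,1)$, and put
\[ \sigma_2 = 1-(1-t)v, \qquad \sigma_n = 2^{2-n}(1-t)v \quad (n \ge 3). \]
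These numbers are positive with sum $1$, so the integers $s_n = \fl{k\sigma_n}$
have sum less than $k$. For this choice, $n_j$ is the least $n$ with
$\sigma_n<\alpha_j$.

We claim that the expected value of $t^{n_j-2}$ is at most $\alpha_j$. If
$\alpha_j \ge t$, then $n_j>2$ with probability $(1-\alpha_j)/(1-t)$. In that
event $t^{n_j-2}$ is less than $1$ by at least $1-t$, and the claim follows. If
$\alpha_j<t$, then $n_j \ge 3$ and, for $n \ge 3$, the probability that
$n_j \le n$ is at most $2^{n-2}\alpha_j/(1-t)$. So the expected value is
\[ (1-t)\sum_{n \ge 3} t^{n-2}\Pr(n_j \le n)
 \le \alpha_j\sum_{n \ge 3}(2t)^{n-2} \le \alpha_j. \]
Hence there is a $v$ for which $\sum_j t^{n_j} \le t^2\sum_j\alpha_j$, and
Theorem~\ref{thm:gs} gives $t^2(d+\sum_j\alpha_j)>1$. This is the required
inequality. The statement about $H^2(G,\Z/q)$ follows from the Universal
Coefficient Theorem.

\section{The $p$-group construction}\label{sec:pgrp}
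From now on we assume that $b_i$ divides $\pi_A(3i/2)$ for all $i \ge 4$. Fix a
prime $p$, and let $p^{k_i}$ and $p^{\lambda_j}$ now denote the $p$-parts of
$b_i$ and $a_j$. The aim of this section is the following.

\begin{proposition}\label{prop:pgrp}
There is a finite $p$-group $P$ such that $P_\ab$ is isomorphic to the $p$-part
of $B$ and $M(P)$ is isomorphic to a quotient of $A$.
\end{proposition}

The construction is modelled on the quotients of a free group by the terms of
its lower exponent-$p$ central series. Given group elements $x_1,\ldots,x_i$,
let $C(i,1)=\{x_i\}$. For $n \ge 2$, let $C(i,n)$ consist of the $(i-1)i^{n-2}$
left-normed commutators $[x_i,x_{j_2},\ldots,x_{j_n}]$ with $j_2<i$ and
$j_3,\ldots,j_n \le i$.

\begin{lemma}\label{lem:hp}
Let $H=\langle x_1,\ldots,x_i\rangle$, and let $e_1>e_2>\cdots>e_L=0$ be
integers. Suppose that $c^{p^{e_n}} \in Z(H)$ whenever $c \in C(i,n)$ with
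$1 \le n \le L$. Then $c^{p^{e_{n-1}}}=1$ whenever $c \in C(i,n)$ with
$2 \le n \le L$.
\end{lemma}

To prove this, let $D_n$ be the normal closure of $C(i,n)$ in $H$, so that
$D_{n+1}=[D_n,H]$, and put $e_n=0$ for $n>L$. We show by downward induction
that the exponent of $D_{n+1}$ divides $p^{e_n}$ for all $n \ge 1$. This holds
for $n \ge L$, because $D_L$ is central. Let $n<L$ and $q=p^{e_n}$. For
$h \in H$ and $g \in D_{n+1}$, the Hall--Petrescu formula
\cite[III:9.4]{Huppert67} gives
\[ h^qg^q = (hg)^q\prod_{j=2}^q z_j^{\binom{q}{j}}, \qquad
 z_j \in \gamma_j(\langle h,g\rangle) \le D_{n+j}. \]
The $p$-adic valuation of $\binom{q}{j}$ is
$e_n-v_p(j) \ge \max(0,e_n-j+1) \ge e_{n+j-1}$. So the product is trivial by
induction, and $(hg)^q=h^qg^q$. Now take $h \in C(i,n)$ and $g=[h,y]$ with
$y \in H$. Then $(hg)^q=(h^q)^y=h^q$, so $g^q=1$. Thus $g \mapsto g^q$ is an
endomorphism of $D_{n+1}$ that is trivial on all conjugates of the elements of
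$C(i,n+1)$. It is therefore trivial, and the lemma follows.

We now prove the proposition. Let $P_0=\langle x_1,x_2,x_3\rangle$ be the
largest $p$-quotient of the group in Proposition~\ref{prop:men} with
$(\alpha,\beta,\gamma)=(1+p^{k_1},1+p^{k_2},1+p^{k_3})$. Its abelianization has
invariant factors $p^{k_1},p^{k_2},p^{k_3}$. The kernel of the quotient map has
no non-trivial $p$-quotient, so $M(P_0)=1$ by Proposition~\ref{prop:std}\,(i).
If $k_4=0$, then we take $P=P_0$.

Otherwise let $d$ be maximal with $k_d>0$. For $4 \le i \le d$, define
\[ \nu(i,n)=\fl{(3i/2)^n}, \qquad e_{i,1}=k_i, \qquad
 e_{i,n}=\max(0,\,e_{i,n-1}-\lambda_{\nu(i,n)}) \quad (n \ge 2). \]
By our assumption on $b_i$, there is a least $L_i$ with $e_{i,L_i}=0$. Since
the $\lambda_j$ are non-increasing, we have $e_{i,1}>\cdots>e_{i,L_i}$.

Let $\Phi$ be the free product of $P_0$ and the free group on $x_4,\ldots,x_d$.
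Put $P=\Phi/N$, where $N$ is the normal closure of the elements
\begin{equation}\label{eq:rels}
c^{p^{e_{i,n}}} \qquad (4 \le i \le d,\quad 1 \le n \le L_i,\quad c \in C(i,n)).
\end{equation}
Then $P_\ab$ is isomorphic to the $p$-part of $B$. Let $H_i$ be the subgroup of
$P$ generated by $x_1,\ldots,x_i$. For $i \ge 4$ the elements of $C(i,L_i)$ are
trivial in $P$, so the normal closure of $x_i$ in $H_i$ lies in a term of the
upper central series of $H_i$. By induction on $i$, each $H_i$ is nilpotent.
So $P$ is nilpotent and generated by finitely many $p$-elements, and it is
therefore a finite $p$-group.

By Proposition~\ref{prop:std}\,(i),\,(iii), we have $M(\Phi)=1$, and $M(P)$ is
the kernel of $N/[N,\Phi] \to \Phi_\ab$. The abelian group $N/[N,\Phi]$ is
generated by the elements \eqref{eq:rels}. Those with $n=1$ have linearly
independent images in $\Phi_\ab$, and the others have trivial image. So $M(P)$
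is generated by the elements \eqref{eq:rels} with $n \ge 2$. By
Lemma~\ref{lem:hp}, applied to the subgroup $\langle x_1,\ldots,x_i\rangle$ of
$\Phi/[N,\Phi]$, the order of such a generator divides $p^{e_{i,n-1}-e_{i,n}}$,
and hence divides $a_{\nu(i,n)}$.

It remains to count these generators. Fix $j \ge 1$. For given $n$, the
condition $\nu(i,n) \le j$ means that $i \le m$, where $m$ is the largest
integer with $m^n<(2/3)^n(j+1)$. Also $\sum_{i \le m}(i-1)i^{n-2} \le m^n/2$.
So the number of generators with $\nu(i,n) \le j$ is less than
\[ \frac{j+1}{2}\sum_{n \ge 2}\Bigl(\frac23\Bigr)^n = \frac23(j+1), \]
and hence is at most $j$. Thus, if we list the generators in order of
$\nu(i,n)$, then the $j$th has $\nu(i,n) \ge j$, and its order divides $a_j$.
So $M(P)$ is a quotient of $A$, which proves Proposition~\ref{prop:pgrp}.

\section{The general construction}\label{sec:general}
Let $Q$ be the direct product of the groups $P$ of Proposition~\ref{prop:pgrp}
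for the primes $p$ dividing $|B|$. Then $Q_\ab \cong B$, and $M(Q)$ is a
quotient of $A$ by Proposition~\ref{prop:std}\,(iii). So
Theorem~\ref{thm:main}\,(ii) is a consequence of the following result.

\begin{proposition}\label{prop:up}
Let $Q$ be a non-trivial finite solvable group, and let $A$ be a finite abelian
group that maps onto $M(Q)$. Then there is a finite solvable group $G$ with
$G_\ab \cong Q_\ab$ and $M(G) \cong A$.
\end{proposition}

We use two devices from~\cite{Holt26}. One is to pair a module for a cyclic
group with its dual in order to create a large multiplier, and the other is to
factor out a central subgroup of a Schur cover.

Let $\widehat Q$ be a Schur cover of $Q$, with central subgroup $Z \cong M(Q)$,
and let $\theta:A \to Z$ be an epimorphism. Put $e=|A||\widehat Q|$, and let
$p$ be a prime dividing $|Q_\ab|$. Choose a prime $\ell \equiv 1 \pmod p$ that
does not divide $e$. Let $T$ be cyclic of order $\ell$, and let $\widehat Q$
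act non-trivially on $T$ through a quotient of order $p$.

Let $V$ be the augmentation ideal of the group ring $(\Z/e)T$. This is a free
$\Z/e$-module of rank $\ell-1$ on which $T \rtimes \widehat Q$ acts. Let $V^*$
be its dual, and let $N=V^s \times V^*$, where $A$ can be generated by $s$
elements. Put $H=N \rtimes T$, so that $\widehat Q$ acts on $H$. As $T$ has no
non-trivial fixed points on $N$, we have $[N,T]=N$ and $H_\ab \cong T$.

By Proposition~\ref{prop:std}\,(iv), the $\widehat Q$-module $W=M(H)$ is
$C_{N \wedge N}(T)$, and so it contains the direct product of $s$ copies of
$C_{V \otimes V^*}(T)$. The identity map in $\End(V) \cong V \otimes V^*$ has
order $e$ and is fixed by $T \rtimes \widehat Q$. Hence $C_W(\widehat Q)$
contains $(\Z/e)^s$, and we may regard $A$ as a subgroup of $C_W(\widehat Q)$.

Since $|H_\ab|$ and $|W|$ are coprime, we have $\Hom(H,W)=0$, and the Universal
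Coefficient Theorem gives $H^2(H,W) \cong \Hom(M(H),W)$. Let $\widehat H$ be
the central extension of $H$ by $W$ that corresponds to the identity map. This
is a Schur cover of $H$. Each automorphism of $H$, together with the
automorphism that it induces on $W$, preserves the class of the extension. This
pair therefore extends to an automorphism of $\widehat H$, which is unique
because $\Hom(H,W)=0$. So $\widehat Q$ acts on $\widehat H$, still through its
quotient of order $p$. In the exact sequence
\[ W \otimes \widehat H_\ab \to M(\widehat H) \to M(H) \to W \]
of Proposition~\ref{prop:std}, the first term is trivial and the last map is an
isomorphism. Thus $M(\widehat H)=1$.

Let $\Gamma=\widehat H \rtimes \widehat Q$. We have $H_1(\widehat H,\Z) \cong T$
and $H_2(\widehat H,\Z)=0$. Moreover $H_i(\widehat Q,T)=0$ for all $i \ge 0$,
since the action is non-trivial and $\ell$ does not divide $|\widehat Q|$. By
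the Lyndon--Hochschild--Serre spectral sequence, the projection
$\Gamma \to \widehat Q$ induces isomorphisms $\Gamma_\ab \to \widehat Q_\ab$
and $M(\Gamma) \to M(\widehat Q)$.

Both $A$ and $Z$ lie in $Z(\Gamma) \cap [\Gamma,\Gamma]$. Put
\[ D=\{a\,\theta(a) : a \in A\} \cong A, \qquad G=\Gamma/D. \]
Then $G$ is finite and solvable, and $G_\ab \cong Q_\ab$. The projection
$\Gamma \to \widehat Q$ maps $D$ onto $Z$, so Proposition~\ref{prop:std}\,(ii)
gives a commutative square
\[ \begin{array}{ccc}
D \otimes \Gamma_\ab & \longrightarrow & M(\Gamma) \\
\downarrow & & \downarrow \\
Z \otimes \widehat Q_\ab & \longrightarrow & M(\widehat Q).
\end{array} \]
The left hand map is surjective and the right hand map is an isomorphism. The
lower map is surjective, because $M(Q) \to Z$ is an isomorphism. Hence the
upper map is surjective, and so $M(\Gamma) \to M(G)$ is trivial. Since
$D \le [\Gamma,\Gamma]$, Proposition~\ref{prop:std}\,(i) now gives
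$M(G) \cong D \cong A$. This proves Proposition~\ref{prop:up}, and with it
Theorem~\ref{thm:main}.

\end{document}
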